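\documentclass[11pt,letterpaper]{amsart}
\usepackage[in]{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\ZV}{Z_{\textup{8V}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mc}{mc}

\begin{document}

\title{FPRAS up to the phase boundary:\\ the eight-vertex model on expanders and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is the eight-vertex model approximable exactly in its disordered phase? For positive weights we prove that it is, on 4-regular graphs of logarithmic diameter. There is an FPRAS throughout the disordered phase, critical surfaces included, and approximation is NP-hard everywhere else. If the graphs are also bipartite, exactly one of the four ordered phases becomes approximable. The FPRAS works on all periodic lattices as well, in any dimension.

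The main step holds on every connected graph: in the whole disordered phase, the directed-loop chain has a relaxation time of $O(n^2)$ completed loops. We prove this by writing the weights as squared Pfaffians and applying a theorem on the certification of quantum states.

For arbitrary graphs we obtain an FPRAS in a new region, which completes the classification when three of the four weights are equal. We do not obtain an FPRAS for arbitrary graphs in the whole disordered phase.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Take a 4-regular graph $G$ on $n$ vertices, with loops and parallel edges allowed, and number the four half-edges at each vertex. An orientation of $G$ gives each half-edge a bit, equal to $1$ if the edge leaves the vertex. The eight-vertex model weighs the four bits at a vertex by the constraint function
\[
f_{0011}=f_{1100}=a,\qquad f_{0110}=f_{1001}=b,\qquad f_{0101}=f_{1010}=c,\qquad f_{0000}=f_{1111}=d,
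\]
with $f=0$ on strings of odd parity. Thus $d$ is the weight of a source or a sink, and $d=0$ gives the six-vertex model. The partition function is
\begin{equation}\label{eq:Z}
\ZV(G;a,b,c,d)=\sum_{x}\prod_{v\in V(G)}f(x_v),
\end{equation}
where $x$ ranges over orientations and $x_v$ lists the bits at $v$. The weights are fixed rational numbers, positive unless we say otherwise.

Exact computation of \eqref{eq:Z} is \#P-hard apart from a few special settings \cite{CF17}; see \cite{FCST26} for planar graphs. Work on approximation is organized around three regions of nonnegative weights:
\begin{itemize}
\item $\cX$: each of $a,b,c,d$ is at most the sum of the other three;
\item $\cY$: $a+d\le b+c$, \ $b+d\le a+c$ \ and \ $c+d\le a+b$;
\item $\cZ$: each of $a^2,b^2,c^2,d^2$ is at most the sum of the other three.
\end{itemize}
Both $\cY$ and $\cZ$ are proper subsets of $\cX$. In Baxter's solution on the square lattice \cite{Bax82}, $\cX$ is the disordered phase together with its critical boundary. Its complement splits into four \emph{ordered phases}, according to which weight dominates. Torpid mixing of natural chains is known in parts of these \cite{GR10,FR19}.

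Cai, Liu, Lu and Yu \cite{CLLY20} proved that approximation is NP-hard outside $\cX$ and gave a fully polynomial randomized approximation scheme (FPRAS) on $\cY\cap\cZ$. They left open whether there is one on all of $\cX$. Cai and Liu \cite{CL19} reduced the model on $\cZ$ to counting perfect matchings, and showed that this reduction by matchgates stops at the boundary of $\cZ$. In \cite{CL20} they used holographic maps to carry the FPRAS on $\cY\cap\cZ$ to further regions for planar and for bipartite graphs, including parts of ordered phases. There were two advances in 2026. OpenAI's FPRAS for perfect matchings \cite{OAI26} (see also \cite{LM26}) gives an FPRAS on all of $\cZ$. The matroid intersection algorithm of Chen and Liu \cite[Corollary C.16]{ChL26} gives one on the face $d=0$ of $\cX$.

In this paper we reach all positive weights in $\cX$, for a class of graphs that contains both expanders and lattices. A \emph{symmetry} of $G$ is an automorphism, acting on half-edges, that carries the constraint function at each vertex to the one at its image. Every label-preserving automorphism is a symmetry. For connected $G$, let $D(G)$ be the least $D$ with this property: for any two edges $e$ and $j$, some symmetry moves $e$ to within distance $D$ of $j$ in the line graph. Then $D(G)\le\operatorname{diam}(G)+1$, and $D(G)$ is smaller than the number of orbits of edges. So $D(G)=O(\log n)$ for expanders and for almost all 4-regular graphs. For a periodically labeled lattice of any dimension with periodic boundary conditions, $D(G)=O(1)$.

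\begin{theorem}\label{thm:main}
Let $a,b,c,d>0$.
\begin{enumerate}
\item If $(a,b,c,d)\in\cX$, there is an FPRAS for $\ZV(G;a,b,c,d)$ on every class of connected 4-regular graphs with $D(G)=O(\log n)$.
\item If $(a,b,c,d)\notin\cX$, then for some $\delta>0$ it is NP-hard to approximate $\ZV(G;a,b,c,d)$ within a factor $\exp(\delta n)$ on 4-regular graphs of diameter $O(\log n)$.
\end{enumerate}
\end{theorem}

On graphs of logarithmic diameter, then, the computational threshold is exactly Baxter's phase boundary. The bipartite problem of \cite{CL20} also has a complete answer on these graphs.

\begin{theorem}\label{thm:bipartite}
Let $a,b,c,d>0$. If $(a,b,c,d)\in\cX$ or $d>a+b+c$, there is an FPRAS on every class of connected bipartite 4-regular graphs with $D(G)=O(\log n)$. For all other weights, the hardness in Theorem~\ref{thm:main} holds for bipartite graphs of diameter $O(\log n)$.
\end{theorem}

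The algorithm is the directed-loop chain, which opens a pair of defects and moves them until they meet. Call one such excursion a step of the \emph{loop chain}; Section~\ref{sec:chain} has the definition. Let $\kappa$ be the ratio of the largest weight to the smallest. The next theorem needs no assumption on the diameter.

\begin{theorem}\label{thm:gap}
Let $(a,b,c,d)\in\cX$ be positive. On every connected 4-regular graph, the loop chain has spectral gap at least $1/(576\kappa^2n^2)$.
\end{theorem}

The earlier analysis of this chain \cite{CLLY20} uses canonical paths and is confined to $\cZ$ (compare \cite{McQ13}). Our proof starts from the observation that $\cX$ is precisely the region where $f$ is the squared modulus of a Pfaffian. The Gibbs distribution is then the measurement distribution of a free-fermion state projected to one qubit per edge. Gupta, He and O'Donnell \cite{GHO25} showed that every pure state is certified by product vectors orthogonal to it. For our state, the Dirichlet form of the chain dominates every such test. Huang, Preskill and Soleimanifar \cite{HPS24} derived certification from rapid mixing, and here the implication runs the other way. The same Pfaffians give a four-point inequality, with which we bound the length of an excursion in terms of $D(G)$.

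Our last result is for arbitrary graphs. It combines known ingredients: a holographic map of \cite{CL20}, the matchgates of \cite{CL19} and the algorithm of \cite{OAI26}. Put
\[
\cZ^*=\bigl\{(a,b,c,d)\in\cX \bigm| (a+b+c+d-2\min\{a,b,c,d\})^2\le 2(a^2+b^2+c^2+d^2)\bigr\}.
\]

\begin{theorem}\label{thm:general}
For nonnegative $(a,b,c,d)\in\cZ^*$ there is an FPRAS on all 4-regular graphs. In particular, if three weights equal $1$ and the fourth is $t>0$, there is an FPRAS on all 4-regular graphs for $t\le3$, and approximation is NP-hard for $t>3$.
\end{theorem}

The region $\cZ^*$ contains open sets outside $\cY\cup\cZ$, for example around $(1,1,1,2)$. We fall short of the full goal, which is an FPRAS for all graphs on all of $\cX$. Section~\ref{sec:remarks} describes the remaining obstacle.

\section{The loop chain}\label{sec:chain}

Until Section~\ref{sec:hard}, $G$ is connected and $(a,b,c,d)\in\cX$ is scaled so that the smallest weight is $1$ and the largest is $\kappa$.

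\begin{notation}
$G$ has $m=2n$ edges and $H$ is its set of half-edges. For $x\in\{0,1\}^H$ put $w(x)=\prod_vf(x_v)$, and write $x\oplus h$ for $x$ with the bit $h$ flipped. An edge is \emph{defective} in $x$ if its two bits are equal. Let $Z(S)$ be the total weight of the $x$ whose set of defective edges is $S$. Thus $Z:=Z(\emptyset)$ is the partition function.
\end{notation}

Suppose that distinct edges $j,j'$ share a vertex. Flipping one half-edge of each at that vertex is a bijection that changes $w$ by a factor of at most $\kappa$. Hence
\begin{equation}\label{eq:local}
\kappa^{-1}Z(S)\le Z(S\oplus\{j,j'\})\le\kappa Z(S).
\end{equation}
Since $G$ is connected and has an Eulerian orientation, $Z(S)>0$ whenever $|S|$ is even.

Let $\Omega_k$ consist of the $x$ with $w(x)>0$ and exactly $k$ defective edges. Let $\Omega=\Omega_0\cup\Omega_2$, with total weight $W$, and let $\mu=w/Z$ be the Gibbs distribution on $\Omega_0$.

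The \emph{directed-loop chain} $P$ on $\Omega$ stays put with probability $1/2$. Otherwise it picks uniformly one of the $6n$ pairs of half-edges that share a vertex, and flips both bits of $x$ to get $x'$. If $x'\in\Omega$, it moves there with probability $\min\{1,w(x')/w(x)\}$. This chain is reversible with respect to $w$, and it can reach $\Omega_0$ from every state. For $\phi:\Omega\to\mathbb R$ put
\[
\mathcal E(\phi)=\frac1{12n}\sum_{\{x,x'\}}\min\{w(x),w(x')\}\,(\phi(x)-\phi(x'))^2,
\]
where the sum is over pairs in $\Omega$ that differ by one move.

The \emph{loop chain} $Q$ on $\Omega_0$ runs $P$ for at least one step, until it is back in $\Omega_0$. It is lazy and reversible with respect to $\mu$. We use two standard facts about such induced chains \cite{AF02}.

First, by Kac's formula, a step of $Q$ started from $\mu$ takes $W/Z$ steps of $P$ on average.

Second, extend a function $\phi$ on $\Omega_0$ to $\Omega_2$ by its expected value at the first visit to $\Omega_0$. Then $P\phi=\phi$ on $\Omega_2$ and $P\phi=Q\phi$ on $\Omega_0$. Therefore
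\begin{equation}\label{eq:trace}
\mathcal E(\phi)=\sum_{x\in\Omega}w(x)\phi(x)(\phi-P\phi)(x)=Z\,\ip{\phi}{(I-Q)\phi}_\mu .
\end{equation}

\section{Pfaffian amplitudes}\label{sec:pfaffian}

We use the standard linear algebra of free fermions (see \cite{Bra05}) and prove what we need. Inner products are conjugate-linear in the first argument.

Order $H$ so that the two halves of each edge are consecutive. Let $\mathcal F$ have orthonormal basis $\ket x$, $x\in\{0,1\}^H$, and define
\[
\alpha_h\ket x=(-1)^{\sum_{k<h}x_k}\,x_h\,\ket{x\oplus h}.
\]
The anticommutators are $\{\alpha_h,\alpha_k\}=0$ and $\{\alpha_h,\alpha_k^\dagger\}=\delta_{hk}$. The $\alpha_h$ and $\alpha_h^\dagger$ generate all operators on $\mathcal F$. Let $\mathcal L$ be their linear span, of dimension $2|H|$. For $\ell\in\mathcal L$, let $|\ell|$ be the Euclidean norm of its coefficient vector. The anticommutator of any two elements of $\mathcal L$ is a scalar, and
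\begin{equation}\label{eq:car}
\ell\ell^\dagger+\ell^\dagger\ell=|\ell|^2 .
\end{equation}

The next lemma is the only place where the inequalities defining $\cX$ enter the analysis.

\begin{lemma}\label{lem:psi}
There are a vector $\psi\in\mathcal F$ and a skew-symmetric matrix $(A_{hk})_{h,k\in H}$ such that:
\begin{enumerate}
\item $|\psi(x)|^2=w(x)$ for all $x$;
\item $|A_{hk}|^2\le\kappa$, and $A_{hk}=0$ unless $h$ and $k$ belong to the same vertex;
\item each operator $\beta_h=\alpha_h-\sum_kA_{hk}\alpha_k^\dagger$ annihilates $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a vertex $v$ with half-edges $1,2,3,4$, take
\[
|A_{12}|^2=|A_{34}|^2=a/d,\qquad |A_{14}|^2=|A_{23}|^2=b/d,\qquad |A_{13}|^2=|A_{24}|^2=c/d .
\]
The three terms of the Pfaffian $\Delta=A_{12}A_{34}-A_{13}A_{24}+A_{14}A_{23}$ have moduli $a/d$, $c/d$ and $b/d$, and their phases are free. The inequalities defining $\cX$ say that there is a plane quadrilateral, possibly degenerate, with sides $a,b,c,d$. So we can choose the phases to make $|\Delta|=1$.

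Put $q_v=\sum_{i<j}A_{ij}\alpha_i^\dagger\alpha_j^\dagger$, summed over the half-edges at $v$. These operators commute, and
\[
\exp(q_v)=1+q_v+\Delta\,\alpha_1^\dagger\alpha_2^\dagger\alpha_3^\dagger\alpha_4^\dagger .
\]
With $q=\sum_vq_v$, the vector $\psi=d^{n/2}\exp(q)\ket{0\cdots0}$ satisfies (1). The commutator $[\alpha_h,q]=\sum_kA_{hk}\alpha_k^\dagger$ commutes with $q$, and $\alpha_h\ket{0\cdots0}=0$. This gives (3).
\end{proof}

Let $L\subset\mathcal L$ be the span of the $\beta_h$. It has dimension $|H|$. Let $\Pi_k$ be the projection onto the span of the $\ket x$ with exactly $k$ defective edges. The range of $\Pi_0$ is $(\C^2)^{\otimes m}$, with one factor $\operatorname{span}\{\ket{10},\ket{01}\}$ for each edge. A nonzero \emph{product vector} in this space has the form
\[
\omega=\prod_{e=\{h,h'\}}(s_e\alpha_h^\dagger+t_e\alpha_{h'}^\dagger)\,\ket{0\cdots0}.
\]
It is annihilated by the $|H|$ independent operators $s_e\alpha_h^\dagger+t_e\alpha_{h'}^\dagger$ and $t_e\alpha_h-s_e\alpha_{h'}$. Let $L_\omega$ be the span of their adjoints. Then $\ip{\omega}{\ell\xi}=0$ for all $\ell\in L_\omega$ and $\xi\in\mathcal F$.

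\begin{lemma}\label{lem:wick}
Let $\omega$ be a nonzero product vector, and write $\langle O\rangle=\ip{\omega}{O\psi}$ for an operator $O$.
\begin{enumerate}
\item $\langle 1\rangle=0$ if and only if $L\cap L_\omega\ne\{0\}$.
\item \textup{(Wick's identity.)} For $\gamma_1,\dots,\gamma_4\in\mathcal L$,
\[
\langle1\rangle\langle\gamma_1\gamma_2\gamma_3\gamma_4\rangle
=\langle\gamma_1\gamma_2\rangle\langle\gamma_3\gamma_4\rangle
-\langle\gamma_1\gamma_3\rangle\langle\gamma_2\gamma_4\rangle
+\langle\gamma_1\gamma_4\rangle\langle\gamma_2\gamma_3\rangle .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $0\ne\ell\in L\cap L_\omega$, then \eqref{eq:car} gives $|\ell|^2\langle1\rangle=0$. If $L\cap L_\omega=\{0\}$, then $\mathcal L=L_\omega\oplus L$. By anticommuting, we can write any operator as a linear combination of products in which all factors from $L_\omega$ precede all factors from $L$. The bracket of every nonempty product of this kind is zero. So every $\langle O\rangle$ is a multiple of $\langle1\rangle$. Taking $O$ with $O\psi=\omega$ shows that $\langle1\rangle\ne0$.

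(2) Suppose that $\langle1\rangle\ne0$. Write $\gamma_1=\ell'+\ell$ with $\ell'\in L_\omega$ and $\ell\in L$. Moving $\ell$ to the right gives $\langle\gamma_1\gamma_i\rangle=\{\ell,\gamma_i\}\langle1\rangle$ and
\[
\langle\gamma_1\gamma_2\gamma_3\gamma_4\rangle=\{\ell,\gamma_2\}\langle\gamma_3\gamma_4\rangle-\{\ell,\gamma_3\}\langle\gamma_2\gamma_4\rangle+\{\ell,\gamma_4\}\langle\gamma_2\gamma_3\rangle .
\]
Multiplying by $\langle1\rangle$ proves the identity. Since $\Pi_0\psi\ne0$, the product vectors with $\langle1\rangle\ne0$ are dense among all product vectors. The general case follows by continuity.
\end{proof}

\section{Rapid mixing}\label{sec:mixing}

The first two lemmas of this section are due to Gupta, He and O'Donnell \cite{GHO25}; the construction in the first goes back to \cite{WSHV00}. We give short proofs of the forms we need.

\begin{lemma}\label{lem:balanced}
For nonzero $p,p'\in(\C^2)^{\otimes r}$ there is an orthonormal basis of product vectors $\omega$, each satisfying $|\ip{\omega}{p}|/\|p\|=|\ip{\omega}{p'}|/\|p'\|$.
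\end{lemma}

\begin{proof}
We show by induction on $r$ that every traceless Hermitian operator $K$ has zero diagonal in some orthonormal basis of product vectors. The case $r=0$ is trivial. For $r\ge1$, trace out all factors but the first. The result is a traceless Hermitian $2\times2$ matrix, which has zero diagonal in some orthonormal basis $u_0,u_1$. The compression of $K$ to each space $u_i\otimes(\C^2)^{\otimes(r-1)}$ is then traceless, and induction applies to each separately. Now take $K=pp^\dagger/\|p\|^2-p'p'^\dagger/\|p'\|^2$.
\end{proof}

\begin{lemma}\label{lem:certify}
Let $0\ne p\in(\C^2)^{\otimes m}$. There are orthonormal families $\mathcal O_1,\dots,\mathcal O_m$ of product vectors, all orthogonal to $p$, with the following property. For every $q$ whose coordinates vanish wherever those of $p$ do,
\[
\min_{z\in\C}\|q-zp\|^2\le\sum_{k=1}^m\ \sum_{\omega\in\mathcal O_k}|\ip{\omega}{q}|^2 .
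\]
\end{lemma}

\begin{proof}
For each $k$ write $p=\sum_{y\in\{0,1\}^k}\ket y\otimes p_y$, and let $V_k$ be the span of the terms of this sum. Then $\C p=V_0\subseteq\dots\subseteq V_m$ and $q\in V_m$. So the left side equals the sum over $k$ of the squared norm of the projection of $q$ on $V_k\ominus V_{k-1}$. It suffices to find $\mathcal O_k$ whose span contains $V_k\ominus V_{k-1}$.

This space is spanned by the vectors
\[
\eta_y=\ket y\otimes\bigl(\|p_{y1}\|^2\,\ket0\otimes p_{y0}-\|p_{y0}\|^2\,\ket1\otimes p_{y1}\bigr),
\]
where $y\in\{0,1\}^{k-1}$ and $p_{y0},p_{y1}\ne0$. Apply Lemma~\ref{lem:balanced} to $p_{y0}$ and $p_{y1}$. Expanding in the resulting basis writes $\eta_y$ as the sum, over basis vectors $\omega$, of the mutually orthogonal product vectors
\[
\ket y\otimes\bigl(\|p_{y1}\|^2\ip{\omega}{p_{y0}}\ket0-\|p_{y0}\|^2\ip{\omega}{p_{y1}}\ket1\bigr)\otimes\omega .
\]
The inner product of such a vector with $p$ is $\|p_{y1}\|^2|\ip{\omega}{p_{y0}}|^2-\|p_{y0}\|^2|\ip{\omega}{p_{y1}}|^2=0$. Let $\mathcal O_k$ consist of the nonzero ones, normalized, for all $y$.
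\end{proof}

These families depend on marginals that we cannot compute, but they occur only in the analysis. For the state $\psi$, a single local expression bounds all of them.

\begin{lemma}\label{lem:detect}
Let $\mathcal O$ be an orthonormal family of product vectors orthogonal to $\psi$. For every $\chi\in\mathcal F$,
\[
\sum_{\omega\in\mathcal O}|\ip{\omega}{\chi}|^2\le2\sum_{h\in H}\|\Pi_1\beta_h\chi\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $\omega\in\mathcal O$. By Lemma~\ref{lem:wick}(1) there is an $\ell=\sum_hz_h\beta_h\in L_\omega$ with $|\ell|=1$. The coefficient of $\alpha_h$ in $\ell$ is $z_h$, so $\sum_h|z_h|^2\le1$. By \eqref{eq:car}, $\ip{\omega}{\chi}=\ip{\omega}{\ell^\dagger\ell\chi}$.

Expand $\ell$ in the $\beta_h$, and expand $\ell^\dagger$ in the basis $\Lambda=\{\alpha_k,\alpha_k^\dagger\mid k\in H\}$. The Cauchy--Schwarz inequality gives
\[
|\ip{\omega}{\chi}|^2\le\sum_{h\in H}\sum_{\lambda\in\Lambda}|\ip{\omega}{\lambda\beta_h\chi}|^2 .
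\]
The operators on the right do not depend on $\omega$. By Bessel's inequality, the sum over $\mathcal O$ is therefore at most $\sum_{h,\lambda}\|\Pi_0\lambda\beta_h\chi\|^2$.

Finally, for any $\xi\in\mathcal F$, the quantity $\|\Pi_0\alpha_k\xi\|^2+\|\Pi_0\alpha_k^\dagger\xi\|^2$ is the sum of $|\xi(y)|^2$ over the $y$ whose only defective edge is the one containing $k$. Each edge has two halves, so $\sum_\lambda\|\Pi_0\lambda\xi\|^2=2\|\Pi_1\xi\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\phi:\Omega\to\mathbb R$, extended by zero outside $\Omega$, and put $\chi(x)=\phi(x)\psi(x)$. With $p=\Pi_0\psi$ and $q=\Pi_0\chi$ we have $\min_z\|q-zp\|^2=Z\Var_\mu(\phi)$. Lemmas~\ref{lem:certify} and~\ref{lem:detect} give
\begin{equation}\label{eq:quantum}
Z\Var_\mu(\phi)\le2m\sum_h\|\Pi_1\beta_h\chi\|^2 .
\end{equation}

Fix a half-edge $h$ at a vertex $v$, and a string $y$ with exactly one defective edge. By Lemma~\ref{lem:psi}, $(\beta_h\xi)(y)=\sum_k\theta_k\,\xi(y\oplus k)$ for all $\xi$. Here $k$ runs over the four half-edges at $v$, and the coefficients satisfy $|\theta_k|^2\le\kappa$ and do not depend on $\xi$. Subtracting $\phi(y\oplus h)(\beta_h\psi)(y)=0$, we get
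\[
(\beta_h\chi)(y)=\sum_{k\ne h}\theta_k\,\psi(y\oplus k)\bigl(\phi(y\oplus k)-\phi(y\oplus h)\bigr).
\]
This vanishes unless $v$ is the only vertex at which $y$ has odd parity. In that case the four strings $y\oplus k$ all lie in $\Omega$. Any two of them differ by one move, and their weights are within a factor $\kappa$. Hence
\[
|(\beta_h\chi)(y)|^2\le3\kappa^2\sum_{k\ne h}\min\{w(y\oplus k),w(y\oplus h)\}\bigl(\phi(y\oplus k)-\phi(y\oplus h)\bigr)^2 .
\]
A pair $\{x,x'\}$ arises from at most four triples $(y,h,k)$. So the sum in \eqref{eq:quantum} is at most $12\kappa^2\cdot12n\,\mathcal E(\phi)$. With $m=2n$ this gives $Z\Var_\mu(\phi)\le576\kappa^2n^2\,\mathcal E(\phi)$, and \eqref{eq:trace} finishes the proof.
\end{proof}

\section{Expanders and lattices}\label{sec:fpras}

To turn Theorem~\ref{thm:gap} into an algorithm we must bound $W/Z$.

\begin{notation}
For edges $e_1,\dots,e_k$, not necess§arily distinct, put $g(e_1,\dots,e_k)=Z(\{e_1\}\oplus\dots\oplus\{e_k\})/Z$. Let $R=\max_{e,e'}g(e,e')$. Then $R\ge g(e,e)=1$ and $W/Z\le m^2R$.
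\end{notation}

For graphs of small diameter, \eqref{eq:local} already bounds $R$. On a lattice it gives nothing useful, and we need the following inequality.

\begin{lemma}\label{lem:four}
For any four edges,
\[
\sqrt{g(e_1,e_2)g(e_3,e_4)}\le\sqrt{g(e_1,e_3)g(e_2,e_4)}+\sqrt{g(e_1,e_4)g(e_2,e_3)}+\sqrt{g(e_1,e_2,e_3,e_4)} .
\]
\end{lemma}

\begin{proof}
Fix one half-edge $h(e)$ of each edge $e$, and put $\gamma_i=\alpha_{h(e_i)}+\alpha_{h(e_i)}^\dagger$. Up to sign, this operator flips the bit $h(e_i)$. For a sequence $I$ of indices, let $p_I=\Pi_0(\prod_{i\in I}\gamma_i)\psi$. Then $\|p_I\|^2$ is $Z$ times the value of $g$ at the corresponding edges.

Take the basis of Lemma~\ref{lem:balanced} for $p_{12}$ and $p_{34}$. In this basis,
\[
\sum_\omega|\ip{\omega}{p_{12}}\ip{\omega}{p_{34}}|=\|p_{12}\|\,\|p_{34}\| .
\]
By Wick's identity, each summand is at most
\[
|\ip{\omega}{p_{13}}\ip{\omega}{p_{24}}|+|\ip{\omega}{p_{14}}\ip{\omega}{p_{23}}|+|\ip{\omega}{p_{\emptyset}}\ip{\omega}{p_{1234}}| .
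\]
Sum over $\omega$, apply Cauchy--Schwarz to each of the three sums, and divide by $Z$.
\end{proof}

The next lemma says that $\log g$ has a center, as a tree metric does. It was suggested by Seb\H{o}'s description of distances in the $T$-join problem \cite{Seb90}.

\begin{lemma}\label{lem:center}
There is an edge $j$ such that $g(i,j)\le4\kappa^2m^2\sqrt R$ for every edge $i$. Consequently $R\le16m^4\kappa^{2D(G)+4}$.
\end{lemma}

\begin{proof}
We may assume that $R>1$. Choose $e,e'$ with $g(e,e')=R$, and a shortest path $e'=j_0,j_1,\dots$ from $e'$ to $e$ in the line graph. Since $g(e,e)=1$, there is a first index $s$ with $g(e,j_s)\le\sqrt R$, and $1\le s<m$. By \eqref{eq:local},
\begin{equation}\label{eq:high}
g(e,j_r)\,g(e,j_{r+1})\ge R/\kappa\qquad(0\le r<s).
\end{equation}

Fix an edge $i$. Again by \eqref{eq:local}, both $g(e,i)g(j_r,j_{r+1})$ and $g(e,j_r,i,j_{r+1})$ are at most $\kappa R$. Lemma~\ref{lem:four}, applied to $e,j_r,i,j_{r+1}$, therefore gives
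\[
\sqrt{g(e,j_r)g(i,j_{r+1})}\le\sqrt{g(e,j_{r+1})g(i,j_r)}+2\sqrt{\kappa R}.
\]
Put $\rho_r=\sqrt{g(i,j_r)/g(e,j_r)}$. Dividing by $\sqrt{g(e,j_r)g(e,j_{r+1})}$ and using \eqref{eq:high}, we obtain $\rho_{r+1}\le\rho_r+2\kappa$. Also $\rho_0\le1$, because $g(e,j_0)=R$. Hence $\rho_s\le2\kappa m$, and the edge $j=j_s$ has the required property.

Now take a symmetry $\pi$ that moves $e$ to within distance $D(G)$ of $j$. Symmetries preserve $g$, so \eqref{eq:local} gives
\[
R=g(\pi e,\pi e')\le\kappa^{D(G)}g(j,\pi e')\le4\kappa^{D(G)+2}m^2\sqrt R. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We anneal from the unweighted model. Let $0<\varepsilon<1$ be the required accuracy and put $T=\lceil\kappa n\rceil$. For $0\le i\le T$, replace each weight $u$ by $1+(u-1)i/T$. Write $w_i,Z_i,\mu_i,Q_i$ for the resulting objects.

The region $\cX$ is convex and contains $(1,1,1,1)$, so these weights lie in $\cX$. They are between $1$ and $\kappa$, and every symmetry of the given instance is a symmetry for them. Thus Theorem~\ref{thm:gap} and Lemma~\ref{lem:center} hold at every stage. Moreover $1\le w_{i+1}/w_i\le(1+\kappa/T)^n\le3$ on $\Omega_0$, which implies $\mu_i\le3\mu_{i+1}$.

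The set $\Omega_0$ is a coset of the cycle space of $G$. So $Z_0=2^{n+1}$, and we can draw an initial state exactly from $\mu_0$. Put
\[
N=\lceil40T/\varepsilon^2\rceil,\qquad \eta=\frac1{20NT},\qquad t=\bigl\lceil576\kappa^2n^2\ln\bigl((4\kappa)^n/\eta\bigr)\bigr\rceil .
\]
For $i=0,\dots,T-1$, run $Q_i$ from the current state for $Nt$ steps. After every $t$ steps record the value of $w_{i+1}/w_i$, and let $Y_i$ be the average of these $N$ records. Output $2^{n+1}\prod_iY_i$.

\emph{Accuracy.} The chain $Q_i$ is lazy and $\mu_i\ge(4\kappa)^{-n}$. So Theorem~\ref{thm:gap} gives $|Q_i^t(x,y)/\mu_i(y)-1|\le\eta$ for all $x,y$. The recorded states can therefore be coupled with independent exact samples, with failure probability at most $1/20$. For an exact sample, $w_{i+1}/w_i$ has mean $Z_{i+1}/Z_i\ge1$ and variance at most $1$. With exact samples the output thus has mean $Z_T$ and relative variance at most $(1+1/N)^T-1\le\varepsilon^2/20$. By Chebyshev's inequality it is within a factor $1\pm\varepsilon$ of $Z_T$ with probability at least $19/20$.

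\emph{Time.} At the start of stage $i\ge1$, the law of the state is pointwise at most $2\mu_{i-1}\le6\mu_i$. The bound $6\mu_i$ also holds at the start of stage $0$, and $Q_i$ preserves it. By Kac's formula and Lemma~\ref{lem:center}, each step of $Q_i$ takes at most $96m^6\kappa^{2D(G)+4}$ moves of the directed-loop chain on average. When $D(G)=O(\log n)$, this bounds the expected total number of moves by a polynomial in $n$ and $1/\varepsilon$. We abort at twenty times that bound. The total failure probability is at most $3/20$.
\end{proof}

\section{Ordered phases}\label{sec:hard}

The reduction in \cite{CLLY20} starts from \textsc{Max-Cut}, and so does ours. We need control of the diameter, so we give a version with gadgets of constant size. A \emph{gadget} is a piece of a 4-regular graph with four dangling half-edges, called \emph{legs}. Summing over its internal orientations gives a constraint function that again has the eight-vertex form.

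Name the weights $u,v,s,t$ so that $u>v+s+t$ and $v$ is not the weight of sources and sinks. We also use these names for the four complementary pairs of strings that carry the weights.

\begin{lemma}\label{lem:gadget}
For every $J_0$ there is a gadget whose weights are proportional to $(J,1,s',t')$, in the order $u,v,s,t$, with $J\ge J_0$ and $s',t'\le J^{-16}$. It is connected and bipartite, and all its legs are on the same side.
\end{lemma}

\begin{proof}
Split the four legs into two inputs and two outputs, and view a constraint function as a $4\times4$ matrix $M$. The matrix has two $2\times2$ blocks, each containing two of the weights. The three ways to split the legs give the three ways to pair the weights.

Join $k$ copies in series, with $k$ odd. Each junction contributes the matrix that complements both bits. This matrix commutes with $M$ and squares to the identity, so the chain has matrix $M^k$. If $u_1,u_2$ share a block, the new weights satisfy $u_1'\pm u_2'=(u_1\pm u_2)^k$. Since $k$ is odd, the construction also preserves the property of being bipartite with all legs on one side.

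First pair $u$ with $v$ and $s$ with $t$. After scaling, the weights become $(1+\epsilon_k,1,s_k,t_k)$, where
\[
\epsilon_k=\frac{2(u-v)^k}{(u+v)^k-(u-v)^k}\longrightarrow0,\qquad
\frac{s_k+t_k}{\epsilon_k}=\Bigl(\frac{s+t}{u-v}\Bigr)^k\longrightarrow0 .
\]
Next join $K$ copies of this gadget, pairing $u$ with $s$ and $v$ with $t$. Choose $K$ odd with $K\epsilon_k\to\ln(2J_0)$ as $k\to\infty$, assuming $J_0\ge1$. Then $(1+\epsilon_k\pm s_k)^K\to2J_0$ and $(1\pm t_k)^K\to1$. So the weights tend to $(2J_0,1,0,0)$, and any large $k$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and of the hardness in Theorem~\ref{thm:bipartite}]
For some $\xi>0$ it is NP-hard to approximate the maximum cut of a cubic graph on $N$ vertices within $\pm\xi N$ \cite{BK99}.

We first reduce the diameter. Let $r=\lceil\log_2N\rceil$. Solve the components with at most $r$ vertices by brute force and delete them. We may assume that at least $\xi N/3$ vertices remain, since otherwise we are done. Choose a maximal set of remaining vertices at pairwise distance more than $2r$. It has at most $N/r$ elements. Make them the leaves of a new balanced binary tree. The resulting graph $\Gamma$ is connected, with maximum degree at most $4$ and diameter $O(\log N)$. The tree changes the maximum cut by $o(N)$, and $|E(\Gamma)|\le2N$ for large $N$. Write $\mc(\Gamma)$ for the maximum cut.

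Consider the gadget of Lemma~\ref{lem:gadget}. Its legs split into two pairs, which we call \emph{wires}, that describe the strings of types $u$ and $v$. If $u=d$, these are the strings in which each wire has equal bits. Otherwise they are the strings in which each wire has unequal bits.

For each edge $pq$ of $\Gamma$ take two gadgets, $(p,q)$ and $(q,p)$. In each, give one wire to $p$ and the other to $q$. Join the $2\deg p$ wires of each vertex $p$ into a circuit, as follows.
\begin{itemize}
\item Suppose that $u$ is not $d$. Call $(p,q)$ black if $p<q$ and white otherwise, and alternate the colors around each circuit. When all its gadgets have type $u$ or $v$, the circuit of $p$ has two possible orientations, which define a spin $\sigma_p$. Exchanging the two legs of one wire exchanges the types $u$ and $v$. So we can insert each gadget so that it has type $u$ exactly when $\sigma_p\ne\sigma_q$. The resulting graph is bipartite.
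\item Suppose that $u=d$. Alternate the gadgets $(p,\cdot)$ and $(\cdot,p)$ around the circuit of $p$. When all of them have type $u$ or $v$, the bits on consecutive wires alternate. Let $\sigma_p$ be the bit on the wires of $p$ in the gadgets $(p,\cdot)$. The gadget $(p,q)$ sees the bits $\sigma_p$ and $1-\sigma_q$. So again it has type $u$ exactly when $\sigma_p\ne\sigma_q$.
\end{itemize}
In both cases we obtain a 4-regular graph $G$ with $n=\Theta(N)$ vertices and diameter $O(\log N)$. Let $Z'$ be its partition function after dividing out the known scale factor of each gadget.

A maximum cut gives an orientation of the edges between gadgets with weight $J^{2\mc(\Gamma)}$. Conversely, take any orientation of these $4|E(\Gamma)|$ edges, and suppose that $F$ gadgets have type $s$ or $t$. They lie on at most $2F$ circuits, which pass through at most $16F$ gadgets. All other circuits have spins, so at most $2\mc(\Gamma)$ of the other gadgets have type $u$. The weight is thus at most $J^{2\mc(\Gamma)+16F}J^{-16F}$. Hence
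\[
J^{2\mc(\Gamma)}\le Z'\le2^{8N}J^{2\mc(\Gamma)} .
\]
For a large enough constant $J_0$, an estimate of $\ln Z'$ within $\pm N$ determines $\mc(\Gamma)$ within $\pm\xi N/2$. Since $n=O(N)$, the hardness follows.
\end{proof}

\section{Bipartite graphs and general graphs}\label{sec:holo}

For each weight $u\in\{a,b,c,d\}$ put $u^*=\frac12(a+b+c+d)-u$, and let $f^*$ be the constraint function with weights $(a^*,b^*,c^*,d^*)$. Cai and Liu proved the following identities \cite[Sections 3--5]{CL20}. For every 4-regular graph,
\begin{equation}\label{eq:holo}
\ZV(G;a,b,c,d)=\sum_{y\in\{0,1\}^{E(G)}}\ \prod_{v}f^*(y_v),
\end{equation}
where now both halves of an edge carry the same bit. For every bipartite 4-regular graph,
\begin{equation}\label{eq:bip}
\ZV(G;a,b,c,d)=\ZV(G;a^*,b^*,c^*,|d^*|).
\end{equation}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:bipartite}]
Theorem~\ref{thm:main} covers $\cX$, so let $d>a+b+c$. The four weights on the right of \eqref{eq:bip} are positive. Their sum is $2d$ and each is at most $d$, so they lie in $\cX$. The map $u\mapsto u^*$ preserves equalities among $a,b,c$, so it does not increase $D(G)$. Now apply Theorem~\ref{thm:main}(1).
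\end{proof}

\begin{corollary}
On square tori with even side lengths and the usual labeling, there is an FPRAS for all positive $(a,b,c,d)$.
\end{corollary}

\begin{proof}
We use the symmetries of Fan and Wu \cite{FW70}. Reversing all vertical edges exchanges $a$ with $b$ and $c$ with $d$. Reversing the left and lower edges at the vertices of one checkerboard color exchanges $a$ with $d$ and $b$ with $c$. So we may assume that $d$ is the largest weight, and Theorem~\ref{thm:bipartite} applies.
\end{proof}

The identity \eqref{eq:holo} does not need $G$ to be bipartite, and this gives the last theorem.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The starred weights are nonnegative on $\cX$, and their squares have sum $a^2+b^2+c^2+d^2$. The largest of them is $\frac12(a+b+c+d)-\min\{a,b,c,d\}$. So the inequality defining $\cZ^*$ says exactly that $(a^*,b^*,c^*,d^*)\in\cZ$.

Cai and Liu \cite{CL19} proved that every constraint function with weights in $\cZ$ is realized by a matchgate of constant size with nonnegative edge weights. That is, its value at a string is the total weight of the matchings that cover all vertices of the gate and use exactly the indicated legs. Put such a gate for $f^*$ at each vertex of $G$. Then \eqref{eq:holo} becomes the weighted number of perfect matchings of a graph of size $O(n)$.

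Round the edge weights to rationals with relative error $O(\varepsilon/n)$. Nonnegative rational edge weights can be removed by an approximation-preserving reduction \cite[Proposition 5]{McQ13}. The number of perfect matchings of an arbitrary graph has an FPRAS \cite{OAI26}. This proves the first assertion.

Now let the weights be $1,1,1,t$ in some order. For $t\le1$ they lie in $\cZ$, where the reduction of \cite{CL19} applies directly. For $1\le t\le3$ they lie in $\cZ^*$, because $(1+t)^2\le2(3+t^2)$. For $t>3$, Theorem~\ref{thm:main}(2) applies.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proofs in Sections~\ref{sec:chain}--\ref{sec:fpras} are unchanged if each vertex has its own weights in $\cX$, all between $1$ and $\kappa$. They do use positivity, so Theorems~\ref{thm:main}--\ref{thm:gap} say nothing about vanishing weights.

Whether the hypothesis on $D(G)$ can be dropped throughout $\cX$ is not settled here. By Theorem~\ref{thm:gap}, a polynomial number of loops always suffices, so the only obstacle for this chain is the time needed to close a loop. On graphs of large diameter, $W/Z$ can be exponentially large \cite{CLLY20}. A similar difficulty arises from blossoms in the perfect matching problem \cite{SVW18}. There it is overcome by exchanging an alternating cycle between two independent samples \cite{OAI26,LM26}. That move is available on $\cZ$ and, after \eqref{eq:holo}, on $\cZ^*$. We do not know a substitute for it that works in the whole disordered phase.

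\end{document}
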